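\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Thrm}{Theorem}[section]
\newtheorem{Lmm}[Thrm]{Lemma}
\newtheorem{Dfnt}[Thrm]{Definition}
\newtheorem{Prps}[Thrm]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\db}{\bar\partial}
\newcommand{\pf}{\noindent Proof.\par}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Dual bounded sequences in pseudo-convex domains.\\ Interpolation and Examples.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We prove a Shapiro--Shields theorem in every smoothly bounded pseudo-convex domain of $\C^n$, with no convexity or finite type assumption. A sequence which is dual bounded in $H^\infty$ is $H^p$ interpolating for $0<p\le2$, and its normalized Szeg\"o kernels form a Riesz sequence. The range of exponents is exact: for each $p>2$ we build a domain where the interpolation fails.

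The proof needs only that some sublevel set of the pluricomplex Green function of the sequence separates its points. We show that this condition characterizes interpolation of all orders with exponential bounds. For it the exponent $2$ is critical already in the unit ball, where such a sequence can be a uniqueness set for $H^p$, for any given $p>2$.
\end{abstract}

\section{Introduction.}

In the unit disc, if each point of a sequence can be separated from all the others by uniformly bounded holomorphic functions, then the sequence is interpolating for all the Hardy spaces. This is due to Carleson~\cite{Ca} and to Shapiro and Shields~\cite{SS}. We determine the finite exponents for which this statement holds in all smoothly bounded pseudo-convex domains.

By a domain we always mean a bounded connected pseudo-convex open set $\Omega=\{\rho<0\}\subset\C^n$ with $\mathcal C^\infty$ boundary. A sequence $S\subset\Omega$ is a non-empty set with no accumulation point in $\Omega$. We write psh for plurisubharmonic, $dm$ for volume and $d\sigma$ for surface measure. For $0<p<\infty$ the Hardy space $H^p(\Omega)$, scalar or vector valued, consists of the holomorphic functions with
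\[
\|f\|_p^p:=\limsup_{\epsilon\to0}\int_{\{\rho=-\epsilon\}}|f|^p\,d\sigma<\infty .
\]
For $p>1$ this is the $L^p$ norm of the boundary values, whatever $\rho$ is~\cite{St}. We set
\[
K_p(a):=\sup\{|f(a)|^p:\ \|f\|_p\le1\},
\]
so that $K_2$ is the Szeg\"o kernel on the diagonal.

\begin{Dfnt}
$S$ is $H^p(\Omega)$ {\bf interpolating} if for each $\lambda\in\ell^p(S)$ some $f\in H^p(\Omega)$ satisfies $f(a)=\lambda_aK_p(a)^{1/p}$ on $S$. If $f$ can be given by a bounded linear operator, we speak of {\bf linear extension}.
\end{Dfnt}

\begin{Dfnt}
$S$ is {\bf dual bounded} in $H^\infty(\Omega)$ if there are holomorphic functions $\chi_a$ with $\sup_a\|\chi_a\|_\infty<\infty$ and $\chi_a(b)=\delta_{ab}$ for $a,b\in S$.
\end{Dfnt}

Amar proved that such a sequence is $H^p$ interpolating for $1\le p<\infty$, first in the ball~\cite{Am08}, using a theorem of Thomas~\cite{Th}, and then in convex domains of finite type~\cite{Am}. His proof rests on McNeal's polydiscs, on sharp estimates of the Szeg\"o kernel, and on the smallness of the set of weakly pseudo-convex points. None of these is available in a general domain. Even the comparison of the Szeg\"o and Bergman kernels involves there an unavoidable logarithmic loss, as Xing~\cite{Xi} showed. Our main result is the following.

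\begin{Thrm}\label{main}
(a) Let $\Omega$ be any domain and let $S$ be dual bounded in $H^\infty(\Omega)$. Then $S$ is $H^p(\Omega)$ interpolating for $0<p\le2$, and its normalized Szeg\"o kernels form a Riesz sequence.

(b) For each $p\in(2,\infty)$ there are a domain $\Omega\subset\C^5$, with a psh defining function, and a sequence which is dual bounded in $H^\infty(\Omega)$ and is not $H^p(\Omega)$ interpolating.
\end{Thrm}

Part (a) holds under a weaker, geometric hypothesis. We say that $u$ has a pole at $a$ if $u\le\log|z-a|+O(1)$ near $a$. The Green function of $S$, in the sense of Lelong~\cite{Le}, is
\[
g_S:=\sup\{u:\ u\le0 \text{ is psh in }\Omega\text{ and has a pole at each }a\in S\}.
\]
By the disc formula of~\cite{LS}, $e^{g_S(z)}$ is the infimum, over analytic discs centered at $z$, of the modulus at the origin of the Blaschke product of the preimage of $S$.

\begin{Dfnt}
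$S$ is {\bf Green separated} if there is $T>0$ such that no connected component of the open set $\{g_S<-T\}$ contains two points of $S$.
\end{Dfnt}

In the disc this is a classical form of Carleson's condition (see~\cite{Ga}). Dual bounded sequences are Green separated, by proposition~\ref{dual}.

\begin{Thrm}\label{green}
Let $\Omega$ be a domain and $0<p\le2$. The following are equivalent.

(i) $S$ is Green separated.

(ii) There is $C\ge1$ such that for every integer $m\ge1$, every $f\in H^p(\Omega)$ and all numbers $|\lambda_a|\le1$, some $F\in H^p(\Omega)$ satisfies
\[
\|F\|_p\le C^m\|f\|_p,\qquad F-\lambda_af=O(|z-a|^m)\ \text{ at each }a\in S .
\]
When they hold, $S$ is $H^p(\Omega)$ interpolating, with linear extension if $p\le1$ or $p=2$. Moreover $\sum_{a\in S}K_2(a)^{-1}\delta_a$ is a Carleson measure for $H^2(\Omega)$.
\end{Thrm}

For this theorem the exponent $2$ cannot be improved even in the unit ball $\B$.

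\begin{Thrm}\label{ball}
Let $n\ge2$ and $2<p<\infty$. There is a Green separated sequence $S\subset\B\subset\C^n$ such that every $f\in H^p(\B)$ which vanishes at all but finitely many points of $S$ is identically zero.
\end{Thrm}

In~\cite{Am} Amar also treats sequences dual bounded in $H^q$, $q<\infty$, and obtains linear extension for $1<p<2$. We do not address these two points in general domains.

Here is an outline of the proof of theorem~\ref{green}.

$\bullet$ We interpolate by a smooth function, cutting off along the level sets of $g_S$, and we correct it by solving a $\db$ equation with a multiple of $g_S$ as weight. For one point and the Bergman space this is the method of Herbort~\cite{He} and B\l ocki~\cite{Bl}.

$\bullet$ The correction must be estimated on the boundary, uniformly in the weight. We start from an identity of Berndtsson~\cite{Be}, and use it as Andersson~\cite{An} did for the $H^2$ corona problem in domains with a psh defining function. In a general domain the identity contains a term with no sign. One more integration by parts absorbs this term, and no derivative of the weight appears in the error.

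$\bullet$ The datum is handled by Wolff's device (see~\cite{Ga}). The Carleson property is then a consequence of the interpolation, so no kernel estimate is needed.

\medskip
The paper is organized in the following way.

In section~\ref{s2} we give a criterion for Green separation.

In section~\ref{s3} we prove the boundary estimate for $\db$.

In section~\ref{s4} we prove theorem~\ref{green} and theorem~\ref{main}(a).

In section~\ref{s5} we build the domain of theorem~\ref{main}(b).

In section~\ref{s6} we prove theorem~\ref{ball}.

\section{Green separated sequences.}\label{s2}

Let $d(a)$ be the distance from $a$ to $\partial\Omega$. By the Schwarz lemma, each competitor $u$ for $g_S$ satisfies $u\le\log(|z-a|/d(a))$ in $B(a,d(a))$. Hence, unless $g_S\equiv-\infty$, the upper regularization of $g_S$ is a competitor. So $g_S$ is psh and has a pole at each point of $S$. If $S$ is Green separated then $g_S\not\equiv-\infty$. This is clear for one point, and otherwise follows from the connectedness of $\Omega$.

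\begin{Lmm}\label{crit}
Suppose that each $a\in S$ has an open neighbourhood $V_a$ with $V_a\cap S=\{a\}$ and $g_S\ge-T$ on $\Omega\cap\partial V_a$. Then $S$ is Green separated.
\end{Lmm}
\pf
The component of $\{g_S<-T\}$ containing $a$ does not meet $\partial V_a$, so it lies in $V_a$. \qed

\begin{Prps}\label{dual}
A sequence which is dual bounded in $H^\infty(\Omega)$ is Green separated.
\end{Prps}
\pf
Let $|\chi_a|\le M$. The function $\chi_a(1-\chi_a)$ vanishes on all of $S$, so
\[
g_S\ge\log|\chi_a(1-\chi_a)|-\log(M(M+1)).
\]
Take $V_a:=\{\Re\chi_a>1/2\}$. On $\Omega\cap\partial V_a$ we have $|\chi_a(1-\chi_a)|\ge1/4$, and lemma~\ref{crit} applies. \qed

\section{A boundary estimate for $\db$.}\label{s3}

\subsection{Notations.}

Choose the smooth defining function $\rho$ equal to $-d(z)e^{-|z|^2}$ near $\partial\Omega$. By Oka's lemma $-\log(-\rho)$ is strictly psh in a collar $\mathcal U:=\{-2\epsilon_0\le\rho<0\}$. So the domains $\Omega_\epsilon:=\{\rho<-\epsilon\}$, $0<\epsilon\le2\epsilon_0$, are smooth and strictly pseudo-convex. The uniform estimates for their Poisson kernels~\cite{St} give, for $0\le\epsilon<\epsilon'\le\epsilon_0$ and $w\ge0$ subharmonic in $\Omega_\epsilon$,
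\begin{equation}\label{sub}
\int_{\Omega_\epsilon}w\,dm+\int_{\partial\Omega_{\epsilon'}}w\,d\sigma\le C\limsup_{s\downarrow\epsilon}\int_{\partial\Omega_s}w\,d\sigma .
\end{equation}
In particular Hardy bounds pass to locally uniform limits, up to a constant.

Fix $0<\epsilon\le\epsilon_0$ and set $D:=\Omega_\epsilon$, $r:=\rho+\epsilon$. In this section constants depend only on $\Omega$. Fix a field $V=\sum V_j\partial_j$, smooth on $\bar\Omega$, with $V\rho=1$ in $\mathcal U$. Note that $-r\ge\epsilon_0$ outside $\mathcal U$.

For a real weight $\varphi\in\mathcal C^\infty(\bar D)$ set $dm_\varphi:=e^{-\varphi}dm$ and $ds_\varphi:=e^{-\varphi}d\sigma/|\nabla r|$. For a form $\alpha=\sum\alpha_jd\bar z_j$, smooth on $\bar D$, set
\[
h:=\sum_je^{\varphi}\partial_j(e^{-\varphi}\alpha_j),\qquad \nu:=\sum_j\alpha_j\partial_jr,\qquad |\bar\nabla\alpha|^2:=\sum_{j,k}|\db_k\alpha_j|^2 .
\]
With $\mathcal L_w(\alpha):=\sum\partial_j\db_kw\,\alpha_j\bar\alpha_k$, we define
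\[
\mathcal E(\alpha):=\int_D(-r)\big(\mathcal L_\varphi(\alpha)+|\bar\nabla\alpha|^2\big)\,dm_\varphi .
\]
For $w\in\mathcal C^\infty(\bar D)$, Stokes' formula gives
\begin{equation}\label{stokes}
\int_D\langle\db w,\alpha\rangle\,dm_\varphi=-\int_Dw\bar h\,dm_\varphi+\int_{\partial D}w\bar\nu\,ds_\varphi .
\end{equation}
Applied to $rw$, it becomes
\begin{equation}\label{parts}
\int_Dw\bar\nu\,dm_\varphi=\int_D(-r)\big(\langle\db w,\alpha\rangle+w\bar h\big)\,dm_\varphi .
\end{equation}

\subsection{The a priori inequality.}

\begin{Prps}\label{apriori}
There are $t,C>0$, depending only on $\Omega$, such that if $\varphi-t|z|^2$ is psh and $\db\alpha=0$, then
\[
\mathcal E(\alpha)\le C\int_D|h|^2dm_\varphi+C\int_{\partial D}|\nu|^2ds_\varphi .
\]
\end{Prps}
\pf
Since $\db_k\alpha_j=\db_j\alpha_k$, differentiation gives
\[
\sum_{j,k}\partial_j\db_k(\alpha_j\bar\alpha_ke^{-\varphi})=\big(\mathcal L_\varphi(\alpha)+|\bar\nabla\alpha|^2+|h|^2+2\Re\langle\db h,\alpha\rangle\big)e^{-\varphi}.
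\]
Multiply by $-r$ and integrate. After two integrations by parts the left side becomes $\int_{\partial D}|\nu|^2ds_\varphi-\int_D\mathcal L_r(\alpha)\,dm_\varphi$. On the right side we use (\ref{parts}) with $w=h$. This yields Berndtsson's identity
\begin{equation}\label{ident}
\mathcal E(\alpha)=\int_{\partial D}|\nu|^2ds_\varphi+\int_D\big(-\mathcal L_r(\alpha)+(-r)|h|^2-2\Re(h\bar\nu)\big)\,dm_\varphi .
\end{equation}

Put $\alpha'_j:=\alpha_j-\nu V_j$. In $\mathcal U$ the vector $\alpha'$ is complex tangent to the level sets of $r$, so $\mathcal L_r(\alpha')\ge0$ there. Hence $\mathcal L_r(\alpha')\ge-C(-r)|\alpha|^2$ in all of $D$. Expanding the hermitian form, we get
\[
\mathcal L_r(\alpha)=\mathcal L_r(\alpha')+\Re\Big(\bar\nu\sum_jb_j\alpha_j\Big),
\]
where the $b_j$ are fixed smooth functions on $\bar\Omega$.

Now apply (\ref{parts}) to $w=\sum b_j\alpha_j$ and to $w=\nu$. In both cases $|w|\le C|\alpha|$ and $|\db w|\le C(|\alpha|+|\bar\nabla\alpha|)$. Therefore
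\[
-\int_D\mathcal L_r(\alpha)\,dm_\varphi+\int_D|\nu|^2dm_\varphi\le C\int_D(-r)|\alpha|\big(|\alpha|+|\bar\nabla\alpha|+|h|\big)\,dm_\varphi .
\]
For $t$ large, the right side is at most
\[
\frac12\int_D(-r)\big(t|\alpha|^2+|\bar\nabla\alpha|^2\big)\,dm_\varphi+C\int_D|h|^2dm_\varphi\le\frac12\mathcal E(\alpha)+C\int_D|h|^2dm_\varphi .
\]
We insert this in (\ref{ident}), together with $2|h\nu|\le|h|^2+|\nu|^2$. \qed

\subsection{Correction of a smooth function.}

\begin{Prps}\label{solve}
Suppose that $\varphi-t|z|^2$ is psh and that $u\in\mathcal C^\infty(\bar D)$ satisfies
\[
\Big|\int_D\langle\db u,\alpha\rangle\,dm_\varphi\Big|^2\le A\,\mathcal E(\alpha)
\]
for all $\db$ closed forms $\alpha$ smooth on $\bar D$. Then there is $F\in H^2(D)$ with
\[
\int_D|u-F|^2dm_\varphi+\int_{\partial D}|u-F|^2ds_\varphi\le CA .
\]
\end{Prps}
\pf
Let $\alpha$ be any form smooth on $\bar D$. Write $\alpha=\alpha^1+\alpha^2$ with $\alpha^1\in\ker\db$ and $\alpha^2\perp\ker\db$ in $L^2(dm_\varphi)$. Both parts are smooth on $\bar D$, by Kohn's regularity theorem for strictly pseudo-convex domains~\cite{FK}. For $\alpha^2$ the left side of (\ref{stokes}) vanishes for every $w$. So its function $h$ vanishes in $D$, and its function $\nu$ vanishes on $\partial D$. Proposition~\ref{apriori}, applied to $\alpha^1$, thus gives for every smooth $\alpha$
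\[
\Big|\int_D\langle\db u,\alpha\rangle\,dm_\varphi\Big|^2\le CA\Big(\int_D|h|^2dm_\varphi+\int_{\partial D}|\nu|^2ds_\varphi\Big).
\]
By the Hahn--Banach theorem there are $u_1\in L^2(dm_\varphi)$ and $u_2\in L^2(ds_\varphi)$, with squared norms at most $CA$, such that
\[
\int_D\langle\db u,\alpha\rangle\,dm_\varphi=-\int_Du_1\bar h\,dm_\varphi+\int_{\partial D}u_2\bar\nu\,ds_\varphi .
\]
Set $F:=u-u_1$ in $D$ and $F^*:=u-u_2$ on $\partial D$. By (\ref{stokes}), $\int_DF\bar h\,dm_\varphi=\int_{\partial D}F^*\bar\nu\,ds_\varphi$ for all $\alpha$. Compactly supported forms show that $F$ is holomorphic.

Next take $\bar\alpha_k=e^\varphi\partial_kw$, with $w$ smooth and zero on $\partial D$. We get
\[
\int_DF\Delta w\,dm=\int_{\partial D}F^*\frac{\partial w}{\partial n}\,d\sigma .
\]
By Green's formula the Poisson integral of $F^*$ satisfies the same identity, and $\Delta w$ is an arbitrary smooth function. So $F$ is this Poisson integral. Hence $F\in H^2(D)$, with boundary values $F^*$. \qed

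\section{Interpolation for $p\le2$.}\label{s4}

\subsection{A gluing theorem.}

For vectors of $\C^N$ we write $c\cdot f:=\sum c_jf_j$ and use the euclidean norm.

\begin{Thrm}\label{glue}
Let $S$ be Green separated with constant $T$, and let $0<p\le2$. Let $f\in H^p(\Omega,\C^N)$, let $m\ge1$, and let $c_a\in\C^N$, $|c_a|\le1$, for $a\in S$. There is $F\in H^p(\Omega)$ with
\[
\|F\|_p\le C^m\|f\|_p,\qquad F-c_a\cdot f=O(|z-a|^m)\ \text{ at each }a\in S .
\]
The constant $C$ depends only on $\Omega$, $p$ and $T$.
\end{Thrm}
\pf
Suppose $\|f\|_p=1$ and set $W:=(1+|f|^2)^{1/2}$. Then $\log W$ is psh, and $\int_{\partial D}W^pd\sigma\le C$ by (\ref{sub}). Let $g$ be a regularization of $g_S$ by convolution. It is smooth and psh near $\bar D$, and $g_S\le g\le0$.

{\sl The smooth solution and the weight.} Let $c(z):=c_a$ on the component of $\{g_S<-T\}$ containing $a$, and $c(z):=0$ off these components. Take a smooth $\kappa:\mathbb R\to[0,1]$, equal to $1$ on $(-\infty,-T-2]$ and to $0$ on $[-T-1,\infty)$. Set
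\[
u:=\kappa(g)\,c\cdot f,\qquad \varphi:=2(n+m-1)g+e^g+(2-p)\log W+t|z|^2 .
\]
The function $u$ is smooth, because $c$ is locally constant near the closed set $\{g\le-T-1\}$. The form $\db u$ is supported in $\Sigma:=\bar D\cap\{-T-2\le g\le-T-1\}$. On $\Sigma$ we have $e^{-\varphi}\le C^mW^{p-2}$.

{\sl A Littlewood--Paley bound.} For $w\ge0$ smooth and subharmonic on $\bar D$, Green's formula and (\ref{sub}) give $\int_D(-r)\Delta w\,dm\le C\int_{\partial D}w\,d\sigma$. We apply this to $W^p$ and to $\exp(e^g)W^p$. By direct computation for the first function, and by subharmonicity of $\log W$ for the second,
\[
\Delta W^p\ge p^2W^{p-2}\sum_j|\partial_jf|^2,\qquad \Delta\big(\exp(e^g)W^p\big)\ge W^pe^g(\Delta g+|\nabla g|^2).
\]
So, with $H:=|\nabla f|^2+W^2(1+\Delta g+|\nabla g|^2)$,
\begin{equation}\label{LP}
\int_\Sigma(-r)H\,dm_\varphi\le C^m .
\end{equation}

{\sl The pairing.} Let $\alpha$ be smooth, and put $\xi:=\sum\alpha_j\partial_jg$ and
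\[
Q:=\langle\db u,\alpha\rangle e^{-\varphi}=\kappa'(g)(c\cdot f)\,\bar\xi\,e^{-\varphi}.
\]
The function $1-Vr$ vanishes in $\mathcal U$, and $\int_D(Vr)Q\,dm=-\int_Dr\sum\partial_j(V_jQ)\,dm$. Hence
\[
\Big|\int_DQ\,dm\Big|\le C\int_\Sigma(-r)(|Q|+|VQ|)\,dm .
\]
We have $|V\varphi|\le C(m|\nabla g|+|\nabla f|/W+1)$. The Cauchy--Schwarz inequality for the positive form $\mathcal L_g$ gives
\[
|V\bar\xi|\le C(\Delta g)^{1/2}\mathcal L_g(\alpha)^{1/2}+C|\nabla g||\bar\nabla\alpha| .
\]
Therefore
\[
|Q|+|VQ|\le Cm\,e^{-\varphi}H^{1/2}\big(|\xi|^2+\mathcal L_g(\alpha)+|\bar\nabla\alpha|^2\big)^{1/2}.
\]
On $\Sigma$ we have $|\xi|^2+\mathcal L_g(\alpha)=e^{-g}\mathcal L_{e^g}(\alpha)\le e^{T+2}\mathcal L_\varphi(\alpha)$. With (\ref{LP}) and a larger $C$ we get $|\int_DQ\,dm|^2\le C^m\mathcal E(\alpha)$.

{\sl Conclusion.} Proposition~\ref{solve} gives $F\in H^2(D)$ with
\begin{equation}\label{err}
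\int_D|u-F|^2W^{p-2}e^{-2(n+m-1)g}dm+\int_{\partial D}|u-F|^2W^{p-2}d\sigma\le C^m .
\end{equation}
Since $|u|\le W$, H\"older's inequality yields
\[
\int_{\partial D}|F|^pd\sigma\le\Big(\int_{\partial D}|F|^2W^{p-2}d\sigma\Big)^{p/2}\Big(\int_{\partial D}W^pd\sigma\Big)^{1-p/2}\le C^m .
\]
Let $g$ decrease to $g_S$. By (\ref{sub}) a subsequence of the functions $F$ converges locally uniformly in $D$, to some $F_\epsilon$. On a fixed small ball about $a\in S\cap D$ we eventually have $u=c_a\cdot f$. By (\ref{err}) and Fatou's lemma,
\[
|c_a\cdot f-F_\epsilon|^2\,|z-a|^{-2(n+m-1)}
\]
is integrable on that ball. So $c_a\cdot f-F_\epsilon$ vanishes at $a$ to order at least $m$. Finally we let $\epsilon\to0$ and use (\ref{sub}) again. \qed

\subsection{Proof of theorem~\ref{green}.}

Suppose (i). Then (ii) is the case $N=1$ of theorem~\ref{glue}.

{\sl Interpolation.} Choose $f_a$ with $f_a(a)=K_p(a)^{1/p}$ and $\|f_a\|_p\le2$. For a finitely supported $\lambda$, let $f$ be the vector with components $\lambda_af_a$. Because $p\le2$ we have $|f|^p\le\sum|\lambda_af_a|^p$, so $\|f\|_p\le2\|\lambda\|_p$. Take for $c_a$ the coordinate vector of index $a$ if $\lambda_a\ne0$, and $c_a=0$ otherwise. Theorem~\ref{glue} with $m=1$ interpolates $\lambda$, with norm at most $C\|\lambda\|_p$. Normal families give the general case.

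If $p\le1$ and $F_a$ interpolates the basic sequence of index $a$, then $\lambda\mapsto\sum\lambda_aF_a$ is a linear extension. If $p=2$, the interpolant of least norm is one.

{\sl The Carleson property.} Let $S'\subset S$ be finite. Let $k_a$, $a\in S'$, be the normalized Szeg\"o kernels, and let $y_a$ be the dual basis in their span. Then $\|y_a\|_2\ge1$. For $f\in H^2(\Omega)$ and signs $\lambda_a$, the function of least norm equal to $\lambda_af(a)$ on $S'$ is $\sum\lambda_a\langle f,k_a\rangle y_a$. By theorem~\ref{glue} its norm is at most $C\|f\|_2$. Averaging over the signs, we obtain
\[
\sum_{a\in S'}\frac{|f(a)|^2}{K_2(a)}\le\sum_{a\in S'}|\langle f,k_a\rangle|^2\|y_a\|_2^2\le C^2\|f\|_2^2 .
\]

{\sl (ii) implies (i).} Fix $a\in S$. Apply (ii) to $f=1$ and $\lambda_b=\delta_{ab}$, and call the solution $F_m$. Set
\[
u_m:=\frac1m\log|F_m(1-F_m)| .
\]
These psh functions have a pole at each point of $S$, and $u_m\le2\log C+o(1)$ locally uniformly. By the Schwarz lemma the upper regularization of $\limsup u_m$ also has these poles. So $\limsup u_m\le g_S+2\log C$.

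Let $T:=2\log C+1$, and suppose that a path in $\{g_S<-T\}$ joins $a$ to another point of $S$. By Hartogs' lemma, $u_m\le-1/2$ on this path for large $m$. But $\Re F_m=1/2$ at some point of the path, and there $u_m\ge-(\log4)/m$. This is a contradiction. \qed

The Carleson property and $H^2$ interpolation together say that the $k_a$ form a Riesz sequence. So theorem~\ref{main}(a) follows from proposition~\ref{dual}.

\section{A dual bounded sequence which is not interpolating.}\label{s5}

Fix $p>2$. On the torus $\mathbb T^N$, the $L^p$ norm of a linear form is at least the $\ell^2$ norm of its coefficients, which can be much larger than their $\ell^p$ norm. We transfer this obstruction to a fixed dimension.

\subsection{Reduction to three variables.}

\begin{Lmm}\label{curve}
For each $N$ there are $R>0$, polynomials $\chi_1,\dots,\chi_N$ on $\C^3$, points $a_0,\dots,a_N$ of the set
\[
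U:=\{x\in\C^3:\ |x|<R,\ |\chi_j(x)|<3\text{ for all }j\},
\]
and a probability measure $\mu$ with compact support in $U$, such that $\chi_j(a_i)=\delta_{ij}$ and, for all $h$ holomorphic in $U$,
\begin{equation}\label{paley}
\sum_{j=1}^N|h(a_j)-h(a_0)|^2\le2\int|h|^2d\mu .
\end{equation}
\end{Lmm}
\pf
Let $e_j$ be the basis vectors of $\C^N$. The quadrics $z_jz_k$, $j\ne k$, and $z_j(2z_j-1)$ vanish simultaneously exactly at $0$ and at the points $e_j/2$. At these points their differentials span. For $m$ large, let $Q_i$ be $2^{1-m}z_i$ plus a combination of these quadrics, with coefficients of modulus at most $2^{-m}$. Consider
\[
\Gamma:=\{(z,s)\in\C^{N+1}:\ z_i^m-Q_i(z)=s,\ i=1,\dots,N\}.
\]
It contains $a_0:=(0,0)$ and $a_j:=(e_j/2,0)$. For generic coefficients $\Gamma$ is a smooth curve. At the points $a_j$ this follows from the spanning property, and elsewhere from Sard's theorem.

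Let $\zeta$ run over the group $\{\zeta\in\mathbb T^N:\zeta_1^m=\dots=\zeta_N^m\}$, and put $s=\zeta_1^m$. The map
\[
z\mapsto\big(\zeta_i(1+Q_i(z)/s)^{1/m}\big)_i
\]
is a contraction of the closed polydisc of radius $2$. Its fixed point satisfies $z(\zeta)=\zeta+O(2^{-m})$ and $(z(\zeta),s)\in\Gamma$. Let $\mu$ be the image on $\Gamma$ of the Haar measure of the group.

On $\Gamma$ every polynomial reduces to $h=\sum c_\gamma(s)z^\gamma$, with $0\le\gamma_i<m$ and $c_\gamma$ polynomials. Put $\|c(s)\|^2:=\sum|c_\gamma(s)|^2$. For $|s|=1$ this is the mean of $|h(\zeta,s)|^2$ over the $m^N$ points $\zeta$ above $s$. Replacing $\zeta$ by $z(\zeta)$ changes $h$ by $O(m^{1+N/2}2^{-m})\|c(s)\|$, which is at most $\|c(s)\|/2$ for large $m$. Hence
\[
\|c(0)\|^2\le\frac1{2\pi}\int_0^{2\pi}\|c(e^{i\theta})\|^2d\theta\le4\int|h|^2d\mu .
\]
Since $h(a_j)-h(a_0)=\sum_{k\ge1}2^{-k}c_{ke_j}(0)$, the left side of (\ref{paley}) is at most $\|c(0)\|^2/3$. This proves (\ref{paley}) for polynomials.

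A generic linear projection embeds the smooth affine curve $\Gamma$ as a closed algebraic subvariety of $\C^3$. The function $2z_j$ is then the restriction of a polynomial $\chi_j$, and $|\chi_j|<3$ on the support of $\mu$. Take $R$ large. As $U$ is exhausted by polynomially convex compact sets, the Oka--Weil theorem extends (\ref{paley}) to all $h$ holomorphic in $U$. \qed

\subsection{Replacing $\mu$ by the Lebesgue measure.}

For $p>2$ a psh weight can force a zero at a cost which is smaller than the zero itself. This is the phenomenon behind the examples of Forn\ae ss and Sibony~\cite{FS}. It allows us to imitate an arbitrary measure.

\begin{Lmm}\label{piece}
For each even $N$ there are a polynomially convex compact set $X_N\subset\C^4$ of positive volume, points $b_1,\dots,b_N\in X_N$ and polynomials $\chi_j,q$ such that:

(i) $|\chi_j|\le3$ on $X_N$, $\chi_j(b_i)=\delta_{ij}$ and $q(b_j)\ne0$;

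(ii) if $f$ is holomorphic near $X_N$ and $f(b_j)=(-1)^jq(b_j)$ for all $j$, then
\[
\int_{X_N}|f|^pdm\ge\frac1{16}\Big(\frac N2\Big)^{p/2}\int_{X_N}|q|^pdm .
\]
\end{Lmm}
\pf
We start from lemma~\ref{curve} and set $L:=\{|x|\le R,\ |\chi_j|\le3\text{ for all }j\}$. Choose $\tau>0$ such that the balls $B(x,\tau)$, $x\in\mathrm{supp}\,\mu$, lie in $U$. Take a smooth $W>0$ on $\C^3$, constant outside a compact set, with
\[
W(y)\ge\frac{\mu(B(y,\tau))}{m(B(y,\tau))},\qquad\int_LW\,dm\le2 .
\]
Choose $A>0$ so that $\psi:=A|x|^2-\log W$ is psh.

Let $P_M$ be a monic polynomial of one variable with $M$ simple zeros. We choose the zeros different from the coordinates of the $a_j$, and equidistributed as $M\to\infty$ for the area measure of the disc $|\zeta|<2R$. Then $M^{-1}\log|P_M|$ tends to $|\zeta|^2/(8R^2)$ plus a constant, in $L^1_{loc}$ of this disc. Put
\[
\epsilon:=8R^2A/M,\qquad q(x):=c_MP_M(x_1)P_M(x_2)P_M(x_3),\qquad W':=|q|^\epsilon e^{-\psi}.
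\]
For suitable constants $c_M>0$ we have $\epsilon\log|q|\to A|x|^2$ in $L^1_{loc}$ near $L$. So we can fix $M$ such that $\epsilon<p-2$, the mean of $\log(W'/W)$ on each of the above balls is at least $-\log2$, and, by Hartogs' lemma, $W'\le2W$ on $L$.

Let $h$ be holomorphic in $U$ and $x\in\mathrm{supp}\,\mu$. By subharmonicity of $\log|h|$ and Jensen's inequality, $|h(x)|^p$ is at most twice the mean of $|h|^pW'/W$ on $B(x,\tau)$. Hence $\int|h|^pd\mu\le2\int_U|h|^pW'dm$. If $h(a_j)=(-1)^j$ for $j\ge1$, the left side of (\ref{paley}) is at least $N$, and so
\begin{equation}\label{low}
\int_U|h|^pW'dm\ge\tfrac12(N/2)^{p/2}.
\end{equation}

For $\eta>0$ define $\theta>0$ by $\theta^2:=(|q|^2+\eta)^{(\epsilon-p)/2}e^{-\psi}$. Then $-\log\theta$ is psh, and $\theta^2$ increases to $|q|^{-p}W'$ as $\eta\downarrow0$. We claim that for small $\eta$, every $f$ holomorphic in $U$ with $f(a_j)=(-1)^jq(a_j)$, $j\ge1$, satisfies
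\[
\int_U|f|^p\theta^2dm\ge\tfrac14(N/2)^{p/2}.
\]
Otherwise normal families and Fatou's lemma give such an $f$ with $\int_U|f/q|^pW'dm\le\frac14(N/2)^{p/2}$. Since $p-\epsilon>2$ and the zeros of $q$ are simple, $f/q$ is holomorphic. This contradicts (\ref{low}).

Set $X_N:=\{(x,w):x\in L,\ |w|\le\theta(x)\}$ and $b_j:=(a_j,0)$. This compact set is defined by continuous psh functions on $\C^4$, so it is polynomially convex. Finally
\[
\int_{X_N}|f|^pdm\ge\pi\int_U|f(x,0)|^p\theta^2dm,\qquad\int_{X_N}|q|^pdm\le\pi\int_LW'dm\le4\pi ,
\]
which gives (ii). \qed

\subsection{Proof of theorem~\ref{main}(b).}

We pack these pieces in one Hartogs domain, in the spirit of Sibony~\cite{Si}. Lemma~\ref{piece} is invariant by translations and dilations. So we may assume that the first coordinate maps the sets $X_N$ into disjoint closed discs, which avoid $0$ and tend to $0$, and that $X_N\to\{0\}$. By Runge's theorem in the first variable, $X:=\{0\}\cup\bigcup X_N$ is polynomially convex. Hence $X$ is the zero set of a smooth psh exhaustion $\phi\ge0$ of $\C^4$ (see~\cite[\S1.3]{Sto}).

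After multiplication by a small constant, $\phi<1$ on a ball containing $X$, and $1$ is a regular value of $\phi$. Let $\Omega$ be the component of
\[
\{(y,t)\in\C^4\times\C:\ |t|^2+\phi(y)<1\}
\]
which contains $X\times\mathbb D$. It is a domain with a psh defining function.

Fix $N$ and set $I_N:=\int_{X_N}|q|^pdm$. Extend $\chi_j$ and $q$ by zero near $X\setminus X_N$, approximate them by the Oka--Weil theorem, and correct the values at the $b_i$. We obtain polynomials $\tilde\chi_j,\tilde q$, with the same values at the $b_i$, such that
\[
|\tilde\chi_j|<4\text{ on }X,\qquad\int_X|\tilde q|^pdm<2I_N .
\]
On $\bar\Omega$, $|t|=1$ exactly on $X\times\mathbb T$, where $d\sigma=dm(y)\,d\theta$. So for every large integer $m_N$,
\[
\sup_\Omega|\tilde\chi_jt^{m_N}|\le4,\qquad\int_{\partial\Omega}|\tilde qt^{m_N}|^pd\sigma\le4\pi I_N .
\]
Choose these integers with $m_{N+2}\ge2m_N\ge4$, and put $t_N:=1-1/m_N$. Let $S$ consist of the points $(b_j,t_N)$, with $b_j\in X_N$, $1\le j\le N$, for all even $N$.

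The sequence $(t_N)$ is interpolating in the disc. So there are uniformly bounded holomorphic functions $B_N$ with $B_N(t_{N'})=\delta_{NN'}$. The functions $\tilde\chi_j(y)(t/t_N)^{m_N}B_N(t)$ show that $S$ is dual bounded in $H^\infty(\Omega)$.

From now on constants do not depend on $N$. The function $\tilde q(y)t^{m_N}/(1-t_Nt)$ has modulus at least $cm_N|q(b_j)|$ at $(b_j,t_N)$. Integrating first over the rotations of $t$, we see that the $p$-th power of its norm is at most $Cm_N^{p-1}I_N$. Therefore
\[
K_p(b_j,t_N)\ge c\,m_N|q(b_j)|^p/I_N .
\]
Suppose that $S$ is $H^p(\Omega)$ interpolating. By the closed graph theorem there is $F$ with $F(b_j,t_N)=(-1)^jq(b_j)$ and $\|F\|_p^p\le CNI_N/m_N$. The one variable point estimate on the discs $\{y\}\times\mathbb D$ gives
\[
\int_{X_N}|F(y,t_N)|^pdm(y)\le Cm_N\|F\|_p^p\le CNI_N .
\]
By lemma~\ref{piece}(ii), $N^{p/2}\le CN$ for all even $N$. This is impossible. \qed

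\section{An example in the ball.}\label{s6}

Fix $n\ge2$ and $p>2$. In this section $\sigma$ is normalized on the sphere $\mathbb S$, $\|f\|$ is the $H^p(\B)$ norm, and $f_r(z):=f(rz)$. Let $\Phi_a$ be the automorphism exchanging $0$ and $a$, and set
\[
E(a,\eta):=\{|\Phi_a|<\eta\},\qquad\beta:=i\partial\db|z|^2,\qquad\omega:=-i\partial\db\log(1-|z|^2).
\]
The number $\eta$ is fixed in lemma~\ref{base}.

\subsection{Layers.}

\begin{Dfnt}
Let $\Lambda,G>0$ and $B\ge0$. We say that $\mathcal P(\Lambda,G,B)$ holds if there is $A>0$ with the following property. For every $r\in(0,1)$ there are a finite set $Z$, a positive measure $\mu$ on $Z$ and a psh function $v\in\mathcal C^\infty(\bar\B)$ such that:

(i) the balls $E(a,\eta)$, $a\in Z$, are disjoint and lie in $\{|z|>r\}$;

(ii) $v=0$ for $|z|\le r$, $-B\le v\le G$, and $i\partial\db v\ge\omega$ on these balls;

(iii) for all $f\in H^p(\B)$,
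\[
\int|f|^pd\mu\le A\|f\|^p,\qquad\Lambda\|f_r\|^p\le\|f\|^p+\int|f|^pd\mu .
\]
We call $(Z,\mu,v)$ a {\bf layer} beyond $r$.
\end{Dfnt}

A function vanishing on $Z$ must grow across the layer, by an amount measured by $\Lambda$. We want $\Lambda\to\infty$ and $G\to0$, with $B$ bounded.

\begin{Lmm}\label{base}
For suitable $\eta\le1/8$ and $G$, the property $\mathcal P(2,G,0)$ holds.
\end{Lmm}
\pf
Let $R=1-\delta$ with $\delta$ small. Let $Z$ be a maximal subset of $R\mathbb S$ whose balls $E(a,\eta)$ are disjoint. To each $z\in R\mathbb S$ we attach measurably a point $a(z)\in Z\cap E(z,2\eta)$. Cauchy's estimate for $f\circ\Phi_z$ gives
\[
|f(z)-f(a(z))|^p\le C\eta^p\delta^{-n-1}\int_{E(z,1/2)}|f|^pdm .
\]
The balls $E(z,1/2)$ lie in the shell $\delta/3\le1-|w|^2\le6\delta$. A given $w$ belongs to $E(R\zeta,1/2)$ for a set of $\zeta$ of measure $O(\delta^n)$. Hence
\[
\int_{\mathbb S}|f(R\zeta)-f(a(R\zeta))|^pd\sigma\le C\eta^p\|f\|^p .
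\]
Fix $\eta$ with $2^pC\eta^p\le1$. Let $\mu$ be $2^p$ times the image of $\sigma$ by $\zeta\mapsto a(R\zeta)$. Then (iii) holds.

Take $v:=\Psi((|z|^2-1)/\delta)$, where $\Psi$ is a fixed smooth convex function, zero on $(-\infty,-7]$, with $\Psi',\Psi''\ge9$ on $[-6,0]$. Then (i) and (ii) hold for small $\delta$. \qed

Given a layer and $\epsilon>0$, we may replace $v$ by a regularized maximum of $v$ and $G+L(|z|^2-1)$. For $L$ large this changes nothing on $\{|z|\le r\}$ or on the balls. The new function lies between $-B$ and $G+\epsilon$, and is positive near $\mathbb S$. We call this {\sl raising} the layer.

\begin{Lmm}\label{stack}
$\mathcal P(\Lambda_1,G_1,B)$ and $\mathcal P(\Lambda_2,G_2,B)$ imply $\mathcal P(\Lambda,G,B)$ whenever $\Lambda<\Lambda_1\Lambda_2$ and $G>G_1+G_2$.
\end{Lmm}
\pf
Take a raised layer $(Z_1,\mu_1,v_1)$ of the first kind beyond $\sqrt r$. Choose $s>\sqrt r$ so near $1$ that its balls lie in $\{|z|<s\}$, that $v_1\ge0$ for $|z|\ge s$, and that for all $f$
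\[
\int|f_s|^pd\mu_1\le2^p\int|f|^pd\mu_1+\epsilon\|f\|^p .
\]
Take a layer $(Z_2,\mu_2,v_2)$ of the second kind beyond $s$. Set
\[
Z:=Z_1\cup Z_2,\qquad\mu:=2^p\Lambda_2\mu_1+\mu_2,\qquad v:=v_1+v_2 .
\]
Then $-B\le v\le G_1+G_2+\epsilon$. Using (iii) for $f_s$ in the first layer and for $f$ in the second, we get
\[
\Lambda_1\Lambda_2\|f_r\|^p\le(1+\epsilon\Lambda_2)\|f\|^p+\int|f|^pd\mu .
\]
It remains to take $\epsilon$ small and $A=2^p\Lambda_2A_1+A_2$. \qed

\subsection{Sampling on a thin tube.}

\begin{Lmm}\label{tube}
There are a constant $C_0=C_0(n,p)$ and homogeneous polynomials $P_N$ of degree $N$, with $|P_N|\le1$ on $\bar\B$, having the following property. Given $M\ge9$, $0<\tau\le1/(2M)$ and $r<1$, for all large $N$ and all $f$ holomorphic near $\bar\B$,
\[
\|f_r\|^p\le C_0M^{-p}\|f\|^p+C_0\tau^{-2}\int_{\mathbb S\cap\{|P_N-1/M|<\tau\}}|f|^pd\sigma .
\]
\end{Lmm}
\pf
{\sl The polynomials.} These are polynomials of Ryll--Wojtaszczyk type~\cite{RW}. On projective space use the distance $(1-|\langle\zeta,\xi\rangle|^2)^{1/2}$, whose balls of radius $s\le1$ have measure $s^{2n-2}$. Let $\Xi\subset\mathbb S$ be a maximal $R/\sqrt N$ separated set, and put
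\[
P=P_N:=\frac12\sum_{\xi\in\Xi}\langle z,\xi\rangle^N .
\]
At a point of $\mathbb S$, the terms other than the nearest one have total modulus at most $\sum_{k\ge1}(k+2)^{2n-2}e^{-k^2R^2/8}$. Fix $R>1$ so that this is below $1/10$. Then $|P|\le1$. Also $|P|\ge1/3$ on the union $Y$ of the balls of radius $1/(2\sqrt N)$ centered on $\Xi$.

These balls are disjoint, and their dilates by $2R$ cover $\mathbb S$. The function $\phi(\zeta):=\frac1{2\pi}\int|f(re^{i\theta}\zeta)|^pd\theta$ is Lipschitz, with constant at most $C_r\|f\|^p$. So, as $N\to\infty$,
\begin{equation}\label{t1}
\|f_r\|^p\le C\int_Y\phi\,d\sigma+o(1)\|f\|^p .
\end{equation}

{\sl One variable.} Let $g$ be holomorphic near $\bar{\mathbb D}$, and let $r^N\le|b|\le1/2$. The polynomial
\[
q(\lambda):=\sum_{i\ge0}b^i\sum_{0\le l<N}\hat g(l+iN)\lambda^l
\]
agrees with $g$ at the roots of $\lambda^N=b$. By the theorem of M.~Riesz, each inner sum has $L^p$ norm at most $C\|g\|_p$. By the Marcinkiewicz--Zygmund inequality~\cite[Ch.~X, \S7]{Zy}, the mean of $|q|^p$ on a circle is at most $C$ times its mean over $N$ equally spaced points of that circle. Hence
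\begin{equation}\label{t2}
\|g_r\|_p^p\le\frac CN\sum_{\lambda^N=b}|g(\lambda)|^p+C\Big(|b|+\frac{r^N}{1-r}\Big)^p\|g\|_p^p .
\end{equation}

{\sl The level sets of $P$.} Take a smooth function $0\le\theta\le C\tau^{-2}$ on $\C$, of integral $1$, supported in $|c-1/M|<\tau$. The hermitian matrix
\[
A_{jk}:=\theta(P)\big(|\partial P|^2\delta_{jk}-\overline{\partial_jP}\,\partial_kP\big)
\]
is non-negative, and $\sum_j\partial_jA_{jk}=0$. So $\int_\B(1-|z|^2)\sum A_{jk}\partial_j\db_k|f|^pdm\ge0$. Two integrations by parts turn this into
\[
(n-1)\int_\B|f|^p\theta(P)|\partial P|^2dm\le C\int_{\mathbb S}|f|^p\theta(P)\Big(|\partial P|^2-\Big|\sum z_k\partial_kP\Big|^2\Big)d\sigma .
\]
The last factor is the square of the complex tangential gradient of $P$. For orthogonal unit vectors $\zeta,\xi$ and $|s|\le N^{-1/2}$ we have $|P(\zeta+s\xi)|\le\sqrt e$. So this factor is at most $eN$.

For $\zeta\in Y$ and $c\in\mathrm{supp}\,\theta$, the number $b:=c/P(\zeta)$ satisfies $1/(2M)\le|b|\le9/(2M)$. For large $N$ its $N$-th roots have modulus between $\max(r,1/2)$ and $1$. We integrate the left side over the slices $\lambda\mapsto\lambda\zeta$, $\zeta\in Y$, keep only the derivative of $P$ along the slice, and change variable to $c=\lambda^NP(\zeta)$. This gives
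\[
\int_Y\int_\C\theta(c)\,\frac1N\sum_{\lambda^N=c/P(\zeta)}|f(\lambda\zeta)|^p\,dm(c)\,d\sigma(\zeta)\le C\int_{\mathbb S}|f|^p\theta(P)\,d\sigma .
\]
Now apply (\ref{t2}) to $g(\lambda)=f(\lambda\zeta)$, average in $c$ and $\zeta$, and use (\ref{t1}). \qed

\subsection{Hiding a layer in the tube.}

\begin{Lmm}\label{hide}
Let $M\ge9$ and $0<\tau\le1/(8M)$. Then
\[
\mathcal P(M^p\tau^{-2},G,B)\ \Longrightarrow\ \mathcal P\Big(\frac{M^p}{4C_0},\ G\,\frac{\log(6M)}{\log(1/\tau)},\ B+2G\Big).
\]
\end{Lmm}
\pf
Fix $r$. Set $\kappa:=G/\log(1/\tau)$ and $\epsilon:=\frac13\kappa\log\frac65$. With $P=P_N$, put
\[
U_j:=\{z\in\bar\B:|P-1/M|<j\tau\},\qquad w_0:=\frac\kappa2\log\frac{|1-MP|^2+M^2\tau^2}{1+M^2\tau^2}.
\]
The function $w_0$ is psh and $-G\le w_0\le\kappa\log(2M)$. On $U_4$ we have $w_0\le\kappa\log(5M)-G$. As $N\to\infty$, $w_0\to0$ in $\mathcal C^2$ on compact subsets of $\B$, and $U_4$ leaves every such subset.

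Multiply $w_0$ by a fixed radial cut-off, zero near $\{|z|\le r\}$ and equal to one near $\mathbb S$. Then add a fixed smooth psh function with values in $[0,\epsilon]$, zero for $|z|\le r$ and strictly psh elsewhere. For large $N$ we obtain a psh function $w$, zero for $|z|\le r$, with
\[
-G\le w\le\kappa\log(2M)+\epsilon,\qquad w\le\kappa\log(5M)-G+\epsilon\ \text{ on }U_4 .
\]
Fix such an $N$, for which lemma~\ref{tube} also holds with radius $\sqrt r$.

{\sl The psh function.} Take a layer $(Z,\mu,v)$ beyond $s$, where $s$ will be near $1$. Let $Z':=Z\cap U_2$, and let $\mu'$ be the restriction of $\mu$ to $Z'$. For $s$ near $1$ the balls about $Z'$ lie in $U_3$.

Fix a smooth function $0\le\chi\le1$, equal to $1$ on $U_3$ and to $0$ off $U_4$. Fix $\epsilon'>0$ with $\epsilon'(G+B)^2\le\epsilon$. Set
\[
\tilde v:=\chi v+\epsilon'\big((v+B)^2-B^2\big).
\]
The complex Hessian of the second term is at least $2\epsilon'i\partial v\wedge\db v$. This absorbs the products of $\nabla\chi$ and $\nabla v$ coming from the first term. So
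\[
i\partial\db\tilde v\ge\chi\,i\partial\db v-L\beta ,
\]
with $L$ independent of $s$. Moreover $\tilde v=0$ for $|z|\le s$.

Let $\Psi$ be smooth and convex, zero on $(-\infty,2s^2-1]$, with $\Psi'=1$ on $[s^2,1]$. Then $0\le\Psi(|z|^2)\le2(1-s^2)$, and
\[
v':=w+\tilde v+L\Psi(|z|^2)
\]
is psh. For $s$ near $1$ it vanishes on $\{|z|\le r\}$ and satisfies $-B-2G\le v'\le\kappa\log(6M)$. Also $i\partial\db v'\ge\omega$ on the balls about $Z'$.

{\sl The sampling inequality.} The kernels $|1+\langle z,\xi\rangle|^{pk}$, once normalized, form an approximate identity on $\mathbb S$. Taking Riemann sums, we see that each continuous function $\ge0$ on $\mathbb S$ is a uniform limit of finite sums $Q=\sum|q_i|^p$, with $q_i$ polynomials. Choose such a $Q$ with
\[
Q<2\text{ on }\mathbb S,\qquad Q>1\text{ on }\mathbb S\cap\bar U_1,\qquad Q<1/A\text{ on }\mathbb S\setminus U_2 .
\]
Then $Q<2$ on $\bar\B$. The constant $A$ does not depend on $s$, so neither does $Q$. For $s$ near $1$ we thus have $Q(s\zeta)\ge1$ on $\mathbb S\cap U_1$ and $Q\le1/A$ on $Z\setminus Z'$. Apply (iii) to each $q_if$ and add:
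\[
M^p\tau^{-2}\int_{\mathbb S\cap U_1}|f_s|^pd\sigma\le3\|f\|^p+2\int|f|^pd\mu' .
\]
With $s\ge\sqrt r$, lemma~\ref{tube} for $f_s$ now gives
\[
\|f_r\|^p\le4C_0M^{-p}\Big(\|f\|^p+\int|f|^pd\mu'\Big).
\]
So $(Z',\mu',v')$ is the required layer, with the same constant $A$. \qed

\subsection{Proof of theorem~\ref{ball}.}

Because $p>2$, we can choose $1<\gamma<p/2$, an integer $k>1+\gamma$ and $\vartheta<1$ with
\[
\frac{2\gamma}p\cdot\frac{k+1}{k-1-\gamma}<\vartheta .
\]
Suppose that $\mathcal P(\Lambda,G,B)$ holds, with $\Lambda>1$. Lemma~\ref{stack} gives $\mathcal P(\Lambda^{k-1},(k+1)G,B)$. We apply lemma~\ref{hide} with
\[
M=\Lambda^{\gamma/p},\qquad\tau=\Lambda^{-(k-1-\gamma)/2}.
\]
There is $\Lambda_0$, depending only on $n,p,\gamma,k,\vartheta$, such that for $\Lambda\ge\Lambda_0$ this choice is admissible and yields
\[
\mathcal P(\Lambda,G,B)\ \Longrightarrow\ \mathcal P\big(2\Lambda,\ \vartheta G,\ B+2(k+1)G\big).
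\]
By lemmas~\ref{base} and~\ref{stack}, $\mathcal P(\Lambda_0,G_0,0)$ holds for some $G_0$. By induction, with $B_0:=2(k+1)G_0/(1-\vartheta)$, we get
\[
\mathcal P(2^i\Lambda_0,\ \vartheta^iG_0,\ B_0)\qquad\text{for all }i\ge0 .
\]

Choose successively raised layers $(Z_i,\mu_i,v_i)$ for these properties, beyond radii $r_i\uparrow1$. We arrange that $v_i\le2\vartheta^iG_0$, that $v_i\ge0$ for $|z|\ge r_{i+1}$, and that the balls about $Z_i$ lie in $\{|z|<r_{i+1}\}$. Set $S:=\bigcup Z_i$ and $v:=\sum v_i$. The sum is locally finite, and at each point at most one of its terms is negative. So $v$ is a bounded psh function, with $i\partial\db v\ge\omega$ on the disjoint balls $E(a,\eta)$, $a\in S$.

Let $\ell\le0$ be $\log|z|$ times a cut-off function, equal to one near $0$ and compactly supported in $\{|z|<\eta\}$. Then $i\partial\db\ell\ge-L\omega$ for some $L$. As $\omega$ is invariant by automorphisms, the function
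\[
u:=L(v-\sup v)+\sum_{a\in S}\ell\circ\Phi_a
\]
is psh. It is non-positive and has a pole at each point of $S$. On the boundaries of the balls $E(a,\eta)$ it is at least $-L(\sup v-\inf v)$. Since $g_S\ge u$, lemma~\ref{crit} shows that $S$ is Green separated.

Finally let $f\in H^p(\B)$ vanish at all but finitely many points of $S$. For large $i$, (iii) gives $2^i\Lambda_0\|f_{r_i}\|^p\le\|f\|^p$. Since $\|f_{r_i}\|\to\|f\|$, we conclude that $f=0$. \qed

\end{document}
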